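# Finiteness of singular times for the area-preserving curvature flow in the plane, with an application to its large-time behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider weak solutions of the area-preserving curvature flow in the plane, obtained by minimizing movements from an arbitrary bounded set of finite perimeter. Every such solution is classical outside a set of times which is finite in $[\delta,\infty)$ for each $\delta>0$. The set is finite if the initial set is of class $C^2$. Thus collisions, pinch-offs and disappearances of components cannot accumulate. As an application, the boundary converges smoothly and exponentially to equal circles, with no assumption of convexity or of global classical existence.

*Keywords*: area-preserving curvature flow, flat flow, singular times, topological changes

## 1 Introduction

Let $E\subset\mathbb R^2$ be a bounded smooth set with outward normal $\nu$ and curvature $\kappa$, positive for discs. The area-preserving curvature flow moves $\partial E$ with normal velocity
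$$V=\bar\kappa-\kappa, \tag{1.1}$$
where $\bar\kappa$ is the mean of $\kappa$. Without convexity, arcs may collide [MS] and components may vanish, so a global solution has to be a weak one.

Let $E_0$ be a bounded set of finite perimeter and area $a>0$. For $h>0$, let $E_k$ minimize
$$P(F)+\frac1h\int_F d_{k-1}\,dz+\frac1{\sqrt h}\bigl||F|-a\bigr|, \tag{1.2}$$
where $d_{k-1}$ is the signed distance to $E_{k-1}$, negative inside. Put $E^h(t)=E_k$ for $kh\le t<(k+1)h$. A *flat flow* is any $L^1$-limit $E(t)$ of $E^h(t)$ along a sequence $h\to0$. This construction is due to Mugnai–Seis–Spadaro [MSS], after [ATW, LS]. Flat flows exist for all time and have area $a$.

We call $E(t)$ *classical* on an interval if $\chi_{E(t)}$ is the total winding number of finitely many smooth closed oriented curves which move by (1.1) and do not cross. Tangential contact is allowed. In Theorem 5.1 we will show the following.

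> *Every flat flow is classical outside a set of times which is finite in $[\delta,\infty)$ for each $\delta>0$. If $E_0$ is of class $C^2$, this set is finite.*

The closest earlier results concern the two ends of the time axis, for a variant of (1.2). Julin–Niinikoski [JN] proved that the flat flow agrees with the classical solution while the latter exists. Arya–Jeon–Julin [AJJ] proved that it is eventually smooth if the limiting discs are apart. For intermediate times, [MSS] obtains even the distributional equation only under an assumption on convergence of perimeters.

The difficulty is that no count of arcs or zeros is evidently monotone. A collision increases the total absolute curvature. Two colliding arcs solve equations with opposite forcing, so Sturm's theorem does not apply to their difference. Collisions could therefore accumulate at a point where the gap between two arcs vanishes to infinite order. We show that such a gap vanishes identically, although the arcs are at first known to be analytic only on intervals shrinking to the point. A second difficulty is that $\bar\kappa$ is a priori only square integrable in time.

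Section 2 collects estimates for the scheme and for graphs. Section 3 proves an $\varepsilon$-regularity theorem for any number of sheets, and Section 4 classifies the points of the limit flow. In Section 5 we show that singular times are isolated. The final section treats the large-time behavior, using the inequality of Nagasawa–Nakamura [NN].

## 2 Preliminaries

We write $z=(x,y)$, $I_r=(-r^2,r^2)$ and $Q_r=B_r\times I_r$. Constants may depend on $P(E_0)$ and $a$. Many statements concern sequences. The symbols $o(1)$ and $\ll$ then refer to the sequence, and we pass to subsequences freely.

### 2.1 The discrete flow

Let $\mu_k$ be the length measure on $\partial E_k$. Put $\Delta_k=E_k\triangle E_{k-1}$ and $D_k=h^{-1}|d_{k-1}|\chi_{\Delta_k}dz$. We use these facts from [MSS, Section 3].

- $P(E_k)+h^{-1/2}\bigl||E_k|-a\bigr|+\sum_{j\le k}D_j(\mathbb R^2)\le P(E_0)$.
- $|d_{k-1}|\le C\sqrt h$ on $\Delta_k$, and hence on $\partial E_k$.
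- The sets $E^h(t)$ are uniformly bounded on bounded time intervals.
- $\partial E_k$ is of class $C^2$, and for a constant $\lambda_k$ with $|\lambda_k|\le h^{-1/2}$,
$$V_k:=d_{k-1}/h=\lambda_k-\kappa\quad\text{on }\partial E_k. \tag{2.1}$$

The sets $h^{-1/2}E_k$ are thus almost minimizers of perimeter with uniform constants, and have bounded curvature. By compactness and regularity of planar almost minimizers [Ma], $E_k$ satisfies interior and exterior ball conditions with radius $c\sqrt h$.

Call $z$ *quiet* at step $k$ if $D_k(B_{R_0\sqrt h}(z))\le\sigma_0\sqrt h$, where $R_0$ is large and $\sigma_0$ is small. By compactness, $\partial E_k$ and $\partial E_{k-1}$ are $C^1$-close at scale $\sqrt h$ near a quiet point. Their rescaled distance tends to zero with $D_k(B_{R_0\sqrt h}(z))/\sqrt h$.

Near such a point let $\pi:\partial E_k\to\partial E_{k-1}$ be the nearest point projection. Let $\theta_k$ be the angle of the normal, $\beta=\theta_k-\theta_{k-1}\circ\pi$, and $d=d_{k-1}|_{\partial E_k}$. Differentiating along $\partial E_k$ and using (2.1), we get
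$$d_s=-\sin\beta,\qquad \pi'=\frac{\cos\beta}{1+d\,\kappa_{k-1}\circ\pi},\qquad h(\theta_k)_{ss}=\sin\beta. \tag{2.2}$$
The last equation does not contain $\lambda_k$.

For a large constant $C_1$ we set
$$K_k=C_1\bigl(1+\sqrt{D_k(\mathbb R^2)/h}\bigr),\qquad e_k=D_k+hK_k^2\mu_k,$$
$$D^h=\sum_k D_k\otimes\delta_{kh},\qquad \omega^h=\sum_k hK_k^2\delta_{kh}.$$
Let $U^+$ be the $C\sqrt h$-neighborhood of $U$, and let $|\nabla\zeta|_+(z)$ be the supremum of $|\nabla\zeta|$ on $\{z\}^+$.

**Lemma 2.1.** *Let $k\ge3$. Then $|\lambda_k|\le K_k$. For Lipschitz $\varphi$ supported in $U$ and Lipschitz $\zeta\ge0$,*
$$h\int_UV_k^2\,d\mu_k\lesssim D_k(U^+),\qquad h\int_U\kappa^2d\mu_k\lesssim e_k(U^+), \tag{2.3}$$
$$|\mu_k(\varphi)-\mu_{k-1}(\varphi)|\lesssim\|\varphi\|_\infty(e_k+e_{k-1})(U^+)+\|\nabla\varphi\|_\infty\sqrt{hD_k(U^+)\mu_k(U^+)}, \tag{2.4}$$
$$\int_{\Delta_k}(|\nabla\zeta^2|+K_k\zeta^2)\le\tfrac14D_k(\zeta^2)+Ch\,\mu_{k-1}(K_k^2\zeta^2+|\nabla\zeta|_+^2), \tag{2.5}$$
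$$\mu_k(\zeta^2)+\tfrac12D_k(\zeta^2)\le\mu_{k-1}(\zeta^2)+Ch\,\mu_{k-1}(K_k^2\zeta^2+|\nabla\zeta|_+^2). \tag{2.6}$$

*Proof.* Near quiet points $D_k$ is comparable to $h^{-1}d^2ds$. By the ball condition, the parts of both boundaries within distance $C\sqrt h$ of non-quiet points of $U$ have length $\lesssim D_k(U^+)$. There $hV_k^2\lesssim1$. This gives the first part of (2.3).

On quiet arcs of length $\sqrt h$, interpolation between $d$ and $d_{ss}$ and (2.2) give
$$\int\beta^2\lesssim h^{-1}\int d^2+h\int(\kappa_k^2+\kappa_{k-1}^2\circ\pi).$$
Also $|\pi'-1|\lesssim\beta^2+|d\,\kappa_{k-1}\circ\pi|$. The rest of (2.3), and (2.4), follow once $|\lambda_k|\le K_k$ is known.

The set $\Delta_k$ is covered by normal segments of $\partial E_{k-1}$ of length $C\sqrt h$, with bounded Jacobian. In particular $|\Delta_k|\lesssim\sqrt{hD_k(\mathbb R^2)}$. Consider the segment at $q$, and put $G=|\nabla\zeta|_+(q)$. If $\zeta(q)\le C\sqrt h\,G$, its contribution to the left side of (2.5) is $O(hG^2)$. Otherwise $\zeta$ is comparable to $\zeta(q)$ on it, and the integrand exceeds $|d_{k-1}|\zeta^2/4h$ only where $|d_{k-1}|\lesssim h(G/\zeta+K_k)$. This proves (2.5).

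Fix a mollifier $\varrho$ such that $\int_{E_k}\varrho*\chi_{E_k}\ge a/2$ for all $k$ and small $h$. Let $Y$ be the gradient of the Newtonian potential of $\varrho*\chi_{E_k}$, cut off so as to vanish on a given disc of small fixed radius. Then $\|Y\|_{C^2}\lesssim1$ and $\int_{E_k}\operatorname{div}Y\ge a/4$. Testing (2.1) with $Y$ gives $|\lambda_k|\le K_k$.

Let $\varphi\ge0$ be supported in that disc. Replace $E_k$ by $E_{k-1}$ in $\{\varphi>s\}$, and restore the area by the flow of $Y$. Restoring an area $v$ changes (1.2) by at most $C|v|(1+\|V_k\|_{L^1}+|v|/h)\le K_k|v|$. Minimality and integration in $s$ give
$$\mu_k(\varphi)+D_k(\varphi)\le\mu_{k-1}(\varphi)+\int_{\Delta_k}(|\nabla\varphi|+K_k\varphi).$$
A partition of unity removes the restriction on the support, after enlarging $C_1$. Now (2.6) follows from (2.5). ∎

If $E_0$ is of class $C^2$, the same proof covers the first steps. When $|\nabla\zeta|\le\zeta/R$ and $R\ge\sqrt h$, iteration of (2.6) gives
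$$\mu_k(\zeta^2)+\tfrac12\sum_{j<l\le k}D_l(\zeta^2)\le\exp\Bigl(C\omega^h((jh,kh])+\frac{C(k-j)h}{R^2}\Bigr)\mu_j(\zeta^2). \tag{2.7}$$
Formulas (2.1)–(2.7) are invariant under parabolic rescaling, with $K_k$ scaled like $\lambda_k$. Below, "discrete flow" includes rescaled ones.

**Lemma 2.2.** *Consider discrete flows on time intervals of length $o(1)$, with $\omega^h$ bounded. Suppose that in $B_1$ all points are quiet and all tangent lines make an angle at most $1/10$ with the $x$-axis. If these angles tend to zero uniformly at the first step, then they do so uniformly over all steps in any smaller ball.*

*Proof.* Let $\theta$ now denote this angle. Let $\psi=C|z-z_0|^2$, with $\psi>1$ near $\partial B_1$. At a positive maximum $p$ of $\pm\theta-\psi$ on $\partial E_k$ we have $|\kappa|\le C$ and $\pm\theta_{ss}\le C$. By (2.1) and (2.2), $\pm\beta\le Ch$ and $|p-\pi p|\le Ch(1+K_k)$. The positive part of the maximum therefore increases by at most $Ch(1+K_k)$ per step. The sum of these increments tends to zero. ∎

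### 2.2 Graphs

Graphs with prescribed forcing solve
$$u_t=(\arctan u_x)_x+\ell(t)\sqrt{1+u_x^2},\qquad \int\ell^2dt\le1. \tag{2.8}$$
Unless stated otherwise, solutions have $u_t,u_{xx}\in L^2_{\rm loc}$ and $|u_x|\le\varepsilon_*$, a small absolute constant. The comparison principle holds, by testing with the positive part of a difference.

**Lemma 2.3.**

1. *Data on an interval, of slope at most $\varepsilon_*$ and extended by constants, generate a solution $U$ on $\mathbb R$, their* free evolution. *It keeps their Lipschitz bound, and $|\partial_x^nU|\le C_nt^{(1-n)/2}$ for $n\ge1$.*
2. *Let $U$ be a solution with $|U_{xx}|\le Ct^{-1/2}$ for $|x|\le L$, $0<t\le T$, and let $H>0$. There is $w>0$ such that $U+w$ is a supersolution, $U-w$ is a subsolution, $w\ge H$ for $|x|=L$, and $w\le CHe^{-cL^2/T}$ for $|x|\le L/2$.*
3. *If $u$ is a solution in $(-r,r)\times(-r^2,0]$, then $u_x(\cdot,0)$ extends holomorphically to $|x|<cr$, with modulus at most $1/2$. For two such solutions, $|\partial_x^n(u-v)(0,0)|\le C_nr^{-n}\sup|u-v|$.*
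4. *In the half-size cylinder, $\int_s^t\ell\sqrt{1+u_x^2}$ is bounded by $C\operatorname{osc}_{[s,t]}\int\ell$, also for complex $|x|<cr$.*

*Proof.* (1) Approximate $\ell$ by smooth functions. The maximum principle bounds $u_x$. The function $Z=tu_{xx}^2+u_x^2$ satisfies
$$Z_t-\frac{Z_{xx}}{1+u_x^2}-\frac{\ell u_xZ_x}{\sqrt{1+u_x^2}}\le\ell^2Z.$$
This bounds $u_{xx}$. Higher derivatives follow by the usual Bernstein induction and Gronwall's inequality.

(2) With $b=L/4T$, take
$$w=H\frac{\cosh bx}{\cosh bL}\exp\Bigl(b^2t+b\int_0^t(|\ell|+Cs^{-1/2})\,ds\Bigr).$$
Then $w_{xx}\ge0$ and $w_t\ge w_{xx}+(|\ell|+|U_{xx}|)|w_x|$, which suffices.

(3) Let $r=1$. By (2), the free evolution from time $-2^{-j}$ differs from $u$ in the interior by $O(\exp(-c2^j))$. With (1) and interpolation, this bounds all $x$-derivatives of $u$. Energy estimates for the linear equation of $u-v$ give the second claim.

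For analyticity we use the parameter trick of [A2, EPS]. By interpolation, $p=u_x$ is small in $\mathbb X=H^1_tL^2_x\cap L^2_tH^2_x$ on a smaller cylinder. Let $\eta$ be a cutoff vanishing near its parabolic boundary, with $\eta(0,0)=1$. For small real $\xi$, the function $q=p(x+\xi\eta,t)$ has the same initial and boundary values as $p$, and
$$q_t=\xi\eta_t\,\partial q+\partial^2\arctan q+\ell\,\partial\sqrt{1+q^2},\qquad \partial=(1+\xi\eta_x)^{-1}\partial_x.$$
Since $\mathbb X\subset C_tH^1_x$, this is a small holomorphic perturbation of the heat equation, as a map $\mathbb X\to L^2$. The contraction principle solves it holomorphically for complex $|\xi|<c$. Evaluate at $(0,0)$.

(4) Integrate by parts in time, and use the equation and (3). ∎

## 3 Regularity of the discrete flow

The next lemma is a blow-up argument in the spirit of [B, KT]. It measures dissipation rather than height, and so needs no assumption of multiplicity one. Regularity estimates at the level of the scheme were developed for a single sheet in [AJJ].

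**Lemma 3.1.** *For each $M\in\mathbb N$ there are $\vartheta\in(0,1/10)$ and $\varepsilon_1>0$ with the following property. Suppose that $h\le\varepsilon_1$, that $\mu_k(B_1)\le2M+1$ for $kh\in I_1$, and that $D^h(Q_1)+\omega^h(I_1)\le\varepsilon_1$. Then $\mu_k(B_\vartheta)\le(2M+1)\vartheta$ for $kh\in I_\vartheta$, and*
$$D^h(Q_\vartheta)\le\vartheta^2D^h(Q_1)+\omega^h(I_1)/\varepsilon_1.$$

*Proof.* Take a sequence satisfying the hypotheses with $\varepsilon_1\to0$. By (2.4), $\mu_k-\mu_l\to0$ weakly in $B_1$, uniformly for $kh,lh\in I_{0.9}$. By (2.3), $\int\kappa^2\to0$ locally at some step. Hence all these $\mu_k$ converge to one finite sum of chords with integer multiplicities. The chords are disjoint, since the boundaries are embedded. For small $\vartheta$, those meeting $\overline B_\vartheta$ have total multiplicity at most $M$. This gives the first claim.

If the second claim fails, then $\omega^h(I_1)=o(\varepsilon^2)$, where $\varepsilon^2=D^h(Q_1)$. It suffices to show $D^h(Q_\vartheta)\le(C\vartheta^3+o(1))\varepsilon^2$ with $C=C(M)$.

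Call $k$ *good* if $D_k(B_1)+hK_k^2\le Jh$, where $J\to\infty$ slowly. The other steps occupy a time $O(\varepsilon^2/J)$. Take a chord meeting $\overline B_\vartheta$ as the $x$-axis, let $m$ be its multiplicity, and fix a strip about it which avoids the other chords for $|x|\le1/2$. At good steps $\int\kappa^2\lesssim J$. So the boundary in the strip consists of graphs $u^k_1<\dots<u^k_m$ with $C^1$-norms $o(1)$.

Let $k'<k$ be successive good indices. If $k'=k-1$, the step is quiet, and pointwise
$$u_i^k-u_i^{k-1}=\pm hV_k(1+o(1))=h(1+o(1))\bigl((u_i^k)_{xx}+O(\lambda_k)\bigr). \tag{3.1}$$

If $k'<k-1$, we speak of a *jump*. Put
$$\Psi(x,y)=\sum_i\bigl(\min\{y,u_i^k(x)\}-\min\{y,u_i^{k'}(x)\}\bigr).$$
This function is uniformly Lipschitz, and $|\Psi|\le\sum_i|u_i^k-u_i^{k'}|$. Since $\Psi_y$ is an integer and the graphs are ordered,
$$\sum_i\bigl(\Psi(x,u_i^k)-\Psi(x,u_i^{k'})\bigr)=\int\Psi_y^2\,dy\ge\sum_i|u_i^k-u_i^{k'}|.$$
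The length elements are $1+o(1)$. Apply (2.4) to $\Psi$ times a cutoff at each step between $k'$ and $k$, and sum:
$$\sum_{\rm jumps}\sum_i\|u_i^k-u_i^{k'}\|_{L^1(-1/4,1/4)}\lesssim\varepsilon^2. \tag{3.2}$$

Extend $u_i$ in time by its value at the last good step. Choose an affine function $a_i+b_ix$ within $O(\varepsilon)$ of $u_i$ at a step where $\int\kappa^2\lesssim\varepsilon^2$. Then $b_i\to0$. The functions $w_i=(u_i-a_i-b_ix)/\varepsilon$ have bounded variation in time with values in $L^1$. They are bounded in $L^2_tH^2_x$ on the good times.

By compactness and interpolation the $w_i$ converge, and $(w_i)_x$ converges in $L^2$ on the good times. By (3.1) and (3.2) the limits solve the heat equation. Changing $b_i$ by $O(\varepsilon)$, we may assume that their gradients vanish at the origin. Thus
$$\iint_{\{|x|<2\vartheta,\ |t|<4\vartheta^2,\ t\text{ good}\}}((u_i)_x-b_i)^2\le(C\vartheta^5+o(1))\varepsilon^2. \tag{3.3}$$

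Let $\Phi_b(p)$ be $\sqrt{1+p^2}$ minus its tangent line at $p=b$. Let $\zeta(x)$ be a cutoff between $|x|\le\vartheta$ and $|x|\le2\vartheta$, and put $Y_k=\sum_i\int\zeta^2\Phi_{b_i}((u_i^k)_x)\,dx$. For $k'=k-1$, convexity, integration by parts and (3.1) give, within the strip,
$$Y_k-Y_{k'}+\tfrac12D_k(\zeta^2)\le ChK_k^2+Ch\sum_i\int\zeta_x^2((u^k_i)_x-b_i)^2dx.$$

Across a jump, $Y_k-Y_{k'}$ is the change of weighted length, up to an error $C_\vartheta\sum_i|b_i|\,\|u_i^k-u_i^{k'}\|_{L^1}$. So (2.6), with a cutoff in $y$, and (3.2) bound $Y_k-Y_{k'}+\frac12\sum_{k'<l\le k}D_l(\zeta^2)$ by errors whose sum over all jumps is $o(\varepsilon^2)$.

By (3.3) we can start at a good time in $(-4\vartheta^2,-2\vartheta^2)$ with $Y\le(C\vartheta^3+o(1))\varepsilon^2$. Summation gives the desired bound near the chord. Away from the chords only jumps contribute to $D^h$, and (2.6) bounds their contribution by $o(\varepsilon^2)$. ∎

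**Proposition 3.1.** *Consider discrete flows with $h\to0$, with $\mu_k(B_1)$ bounded for $kh\in I_1$, and with $D^h(Q_1)+\omega^h(I_1)\to0$. Then all points of $Q_{1/2}$ are eventually quiet. There the boundaries converge in $C^1$, uniformly in $k$, to a fixed finite union of disjoint chords with multiplicities.*

*Proof.* Iterate Lemma 3.1 about each point of $Q_{3/4}$. At all scales $r\ge\sqrt h$ the length ratios stay bounded, and $r^{-1}D^h(Q_r)\to0$ uniformly. Hence all points are quiet, and $\kappa=o(h^{-1/2})$ by (2.1).

Fix $\sigma<1/20$. For $p\in\partial E_k$ let $\rho(p,k)$ be the largest radius of an arc about $p$ on which $\theta_k$ oscillates by at most $\sigma$. Then $\rho\gg\sqrt h$. Suppose that $\rho$ is not bounded below on $Q_{2/3}$. By point selection as in [W] and rescaling, we arrange that $\rho=1$ at the origin and $\rho\ge1/2$ on cylinders exhausting space-time.

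As in Lemma 3.1, the rescaled boundaries converge uniformly in time to parallel lines. Their tangents are therefore within $\sigma+o(1)$ of the direction of these lines. At a time $o(1)$ before the origin, $\int\kappa^2\to0$ locally. By Lemma 2.2 the angles tend to zero near the origin, which contradicts $\rho=1$.

Since $\sigma$ is arbitrary, the tangents are equicontinuous. So the convergence to chords found in Lemma 3.1 holds in $C^1$. ∎

The measures $\omega^h$ may concentrate at an instant. A single sheet survives this.

**Lemma 3.2.** *Consider discrete flows with $h\to0$ on time intervals of length $o(1)$, with $\omega^h$ bounded. At the first step, let $\int e^{-|z|}d\mu$ be bounded, and let the boundary in $B_1$ be one graph of slope $o(1)$. Then in each smaller ball it is one graph of slope $o(1)$ at all steps.*

*Proof.* We may suppose that the set lies below the graph. Consider first one step, and rescale by $\sqrt h$. Any limit of the new set has its boundary in a strip, and satisfies $\kappa=l-y$ for a constant $l$. At a highest boundary point $y\le l$, and at a lowest one $y\ge l$; such points exist after translating and passing to a limit. Hence the limit is a half-plane. This proves the claim for any bounded number of steps.

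Split the interval into boundedly many blocks, each either a single step or of $\omega^h$-measure at most a small constant $\varepsilon_2$. It suffices to treat a block of the second kind, starting at time $0$.

Let $p$ be a boundary point at a time $t$ with $t/h$ large. Continue the flow from $t$ to $2t$ by (1.2) without its last term. These steps satisfy Lemma 2.1 with $\lambda_k=K_k=0$. Rescale so that $t=1$, and put
$$\zeta^2=e^{-|z-p|/R},\qquad Y_k=\int\zeta^2(1-\nu_y)\,d\mu_k=\mu_k(\zeta^2)-\int_{E_k}\partial_y\zeta^2.$$
By (2.5)–(2.7), the local lengths are bounded and
$$\sup_kY_k+\sum_kD_k(\zeta^2)\lesssim o(1)+R\varepsilon_2+R^{-1}.$$
Choose $R$ large and then $\varepsilon_2$ small. By Proposition 3.1, $p$ is quiet and lies on an almost straight arc. Since $Y_k$ is small, $\nu(p)$ is close to $(0,1)$. So the boundary is a single graph, and Lemma 2.2 improves its slope to $o(1)$. ∎

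## 4 The limit flow

### 4.1 Regular points and monotonicity

Fix a flat flow. Along a subsequence, $D^h\to D$ and $\omega^h\to\omega$ as measures, and the multipliers converge weakly in $L^2_{\rm loc}$ to a function $\lambda$. Then $D$ is finite, $\lambda^2dt\le\omega$, and $\omega$ is comparable to $dt$ plus the time marginal of $D$.

We may also assume that the space-time tracks of $\partial E^h(t)$ converge locally in Hausdorff distance to a closed set $\mathcal M$. The *phases* are $E$ and $E^c$, with forcing $\ell_E=\lambda$ and $\ell_{E^c}=-\lambda$. For a phase $F$, let $\bar F$ be the union of $\mathcal M$ with the part of its complement occupied by $F$.

A point is *regular* if near it, for small $h$, the discrete boundaries consist of a fixed number of graphs of slope at most $\varepsilon_*$, which converge to solutions of (2.8) with $\ell=\pm\lambda$ according to their orientation. We call the limits *sheets*. They are ordered and their orientations alternate. Let $S\subset(0,\infty)$ be the relatively closed set of times at which some point is not regular.

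The conclusions of Proposition 3.1 and Lemma 3.2 imply regularity. Indeed, at quiet steps
$$u^k-u^{k-1}=\pm hV_k\sqrt{1+(u_x^k)^2}\,\bigl(1+O(|\beta|+\sqrt h\,|V_k|)\bigr).$$
The error factor is bounded and tends to zero in measure, while $V_k$ and $\kappa$ are bounded in $L^2$. The boundedly many other steps in Lemma 3.2 move the graph by $O(\sqrt h)$.

For $t\notin S$ the sheets form a finite family $\Gamma_t$ of closed curves, with length measure $\mu_t$. Each curve is a $C^1$-limit of Jordan curves. Conservation of area gives $\lambda=\bar\kappa$. So **the flow is classical outside $S$**.

**Lemma 4.1.** *Let $W$ be compact. For $t_1\le t\le t_2$, let $G_t$ be closed regions whose boundaries are uniformly smooth near $W$ and move with velocity at least $\ell_F-\kappa$. If $\bar F$ lies in the interior of $G$ on $W\times\{t_1\}$ and on $\partial W\times[t_1,t_2]$, then $\bar F_t\cap W\subset G_t$.*

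*Proof.* Take $F=E$; the other case is symmetric. Let $g$ be the signed distance to $G_t$, and let $m_k$ be the positive part of $\max_{\bar E_k\cap W}g(\cdot,kh)$. A small positive maximum is attained at a point $p\in\partial E_k$ away from $\partial W$. There $\kappa\ge\Delta g$ and $d_{k-1}(p)\ge g(p,(k-1)h)-m_{k-1}$. Also $g_t\le\Delta g-\lambda+C|g|$ near $\partial G_t$. By (2.1),
$$m_k-m_{k-1}\le h\lambda_k-\int_{(k-1)h}^{kh}\lambda+Chm_k+o(h).$$
The primitives of the multipliers converge uniformly. Gronwall's inequality, from the last index with $m_k=0$, gives $m_k\to0$. ∎

For $X=(z_0,t_0)$ put $\tau=t_0-t$, $\rho_X=(4\pi\tau)^{-1/2}e^{-|z-z_0|^2/4\tau}$ and $\Theta_X(t)=\mu_t(\rho_X)$. The next lemma is a version of Huisken's formula [H].

**Lemma 4.2.** *The set $S$ is Lebesgue null. For $s<t<t_0$ with $s,t\notin S$,*
$$\Theta_X(t)+\frac12\int_s^t\!\!\int\rho_X\Bigl(\kappa-\frac{(z-z_0)\cdot\nu}{2\tau}\Bigr)^2\le e^{C\omega([s,t])}\Theta_X(s). \tag{4.1}$$

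*Proof.* For almost every $t$ we have $\omega(t+I_r)=O(r^2)$. Then $\int\kappa^2=O(1)$ at some discrete time in $(t-2r^2,t-r^2)$. This bounds the total curvature, and hence the length ratios. By (2.7) the bound at scale $r$ persists through $t+I_r$. Since $r^{-1}D(\mathbb R^2\times(t+I_r))\to0$, Proposition 3.1 shows that $t\notin S$.

Outside $S$ we have $\Theta_X'=\int\rho_X(-f^2+\lambda f)$, where $f$ is the expression in parentheses in (4.1). Cover $S\cap[s,t]$ by finitely many intervals of arbitrarily small total length, and use (2.6) with $\zeta^2=\rho_X$ on them. ∎

Consequently length ratios are uniformly bounded for $t\ge\delta$. For such times, (2.3) and (2.7) give
$$\int_I\int_{B_L(z)}\kappa^2\lesssim L\quad(|I|\le L^2\le1),\qquad \int_I\int\kappa^2\lesssim\omega(\bar I). \tag{4.2}$$

**Lemma 4.3.** *Suppose that blow-ups of the flow at times bounded away from zero converge, for almost every time in an interval $I$, to a fixed finite sum of parallel lines with multiplicities. Suppose also that $\omega(I)\to0$. Then they are eventually regular on compact subsets of $\mathbb R^2\times\operatorname{int}I$, and the sheets converge in $C^1$.*

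*Proof.* By (2.7) with $\zeta^2=e^{-|z|/R}$, the limit of the local dissipation is $O(1/R)$. Let $R\to\infty$ and apply Proposition 3.1. ∎

### 4.2 Tangent flows

**Proposition 4.1.** *Every $X=(z_0,t_0)\in\mathcal M$ with $t_0>0$ is of one of three kinds.*

- Simple: *the backward tangent flows are lines of multiplicity one, and $X$ is regular.*
- Round: *they are shrinking circles. Near $X$ there is no other singular point, and $\mathcal M\subset\{t\le t_0,\ |z-z_0|\le2\sqrt{t_0-t}\}$.*
- Multiple: *they are static lines of a fixed multiplicity $m\ge2$.*

*Proof.* Since $\omega([t,t_0))\to0$ as $t\uparrow t_0$, the function $\Theta_X$ has a limit. By (4.1), almost every time slice of a blow-up converges in $C^1_{\rm loc}$ to complete self-shrinking curves. These have locally finite length and no transversal crossings. By [AL], such a system is a line through the origin or the shrinking circle, with multiplicity, or is empty.

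Lemma 4.1, with discs and their complements, confines later slices to the evolution of an earlier one. The multiplicity is constant because $\Theta_X$ converges. An empty slice would give $X\notin\mathcal M$. For a line of multiplicity one, Lemmas 4.3 and 3.2 show that $X$ is regular.

If the flow is close to a circle at a small scale $r$, the same barriers keep a surrounding annulus empty for $|t-t_0|\le r^2$ and shrink the circle. So at scale $r/2$ the flow is again close to a circle. Iteration gives the inclusion, and Lemma 4.3 after a further blow-up gives regularity away from $X$. ∎

If $m=2$ we call $X$ a *double point*. The phase between its two sheets is its *thin phase*.

Say that a multiple point is *$R$-flat up to scale $r_1$* if the following holds for each $r\le r_1$. In $B_{4Rr}(z_0)\times[t_0-2r^2,t_0-r^2/8]$ the flow consists of $m$ sheets of slope at most $1/R$ over some line, all meeting $B_r(z_0)$. By Lemma 4.3 this holds for every $R$ and some $r_1$.

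The scale is uniform for multiple points $X'$ near a double point $X$ and not later than $X$. Indeed, (4.1) forces $\Theta_{X'}$ to be close to $2$ at all small scales, so every blow-up about such points is a double line. By continuity in the scale, *$X'$ is a double point with the same thin phase as $X$.*

The next lemma uses the fact that a positive gap cannot decay at the parabolic rate. This idea appears in the proof of multiplicity one in [BK].

**Lemma 4.4.** *For $\eta\in(0,1/2)$ there is $R$ with the following property. Let $X$ be $R$-flat up to a small scale $r$. Let $g(r)$ be the distance between two of its sheets in $B_{Rr}(z_0)$ at time $t_0-r^2$. If they have the same orientation, then $g(r)=0$. Otherwise*
$$g(r)\le C_\eta A^{1-\eta}r^\eta,\qquad A=\operatorname{osc}_{[t_0-r^2,t_0]}\textstyle\int\lambda.$$

*Proof.* The vertical gap is nonnegative and solves a linear parabolic equation. For equal orientations there is no source. For opposite orientations the source is $\pm2\lambda\sqrt{1+u_x^2}$, where $u$ is one of the sheets. Subtracting its time integral costs $O(A)$, by Lemma 2.3(3),(4). The exponential barrier of Lemma 2.3(2) then gives, for large $R$ and all $\rho\le r$,
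$$g(\rho/2)\ge2^{-\eta}g(\rho)-C\min\{A,\rho\}.$$
The last term is absent for equal orientations. Iterate, using $g(\rho)=O(\rho)$. ∎

If $m\ge3$, the first and third sheets therefore touch at all times just before $t_0$. At regular times the strong maximum principle makes them coincide, and the second sheet lies between them. Its orientation is opposite, so
$$m\ge3\ \text{ implies }\ \lambda=0\ \text{ a.e. in some interval }(t_0-\delta,t_0). \tag{4.3}$$

The last lemma of this section says that a loss of sheets spreads rapidly along a thin tube.

**Lemma 4.5.** *Consider intervals $I$ of length $T\to0$, bounded away from time zero, with $\omega(\bar I)\to0$. Let $c_t$, $t\in I$, be connected curves which converge in $C^1$ to a static line when rescaled by $\sqrt T$ about any of their points. Suppose that, in a neighborhood of $c_t$ of radius $\gg\sqrt T$, the set $\mathcal M_t$ lies within distance $w$ of $c_t$, and that*
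$$w\ll\sqrt T,\qquad w\int_I\int\kappa^2\ll T,$$
*where the integral is over this neighborhood. Then at almost every rescaled time the blow-ups about all points of $c_t$ have the same multiplicity. This multiplicity is nonincreasing in time. On compact subintervals of an open interval where it equals $m$, the flow consists of $m$ sheets along all of $c_t$. End points of $c_t$ are avoided by a distance $\gg\sqrt T$.*

By (4.2), for curves of length $L\gg\sqrt T$ the second condition follows from $wL\ll T$.

*Proof.* At almost every rescaled time $w\int\kappa^2\to0$. Arcs of $\Gamma_t$ whose length is any fixed multiple of $w$ are then almost straight. They stay in the tube, so they are almost parallel to $c_t$. Hence $\Gamma_t$ consists of a constant number of graphs along $c_t$. Monotonicity follows from (2.7), and the last claim from Lemma 4.3. ∎

## 5 Finiteness of singular times

Fix a positive time and translate it to $0$. We work under the following hypothesis, which is verified in Section 5.3.

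**(H)** *If $F$ is the thin phase of a double point at time $0$, then either the other phase is the thin phase of such a point too, or $\ell_F$ is bounded below on some interval $(-\delta,0)$.*

### 5.1 Before a singular time

Let the origin be a double point with thin phase $F$. Put
$$\ell=\ell_F,\qquad \Lambda(t)=\int_0^t\ell,\qquad A(t)=\max\{|\Lambda(s)|:s\text{ between }0\text{ and }t\}.$$
The upper and lower sheets $u^\pm$ solve (2.8) with forcing $\pm\ell$.

**Lemma 5.1.** *After a rotation, $|y|\lesssim(|x|+|t|^{1/2})^{3/2}$ on $\mathcal M\cap\{t\le0\}$ near the origin.*

*Proof.* Let $H(r)$ be the least half-width of a strip centered at the origin which contains $\mathcal M_t\cap B_r$ for $-r^2\le t\le0$. Put $N=N(r)=H(r)+A(-r^2)+r^2$. Then $N=o(r)$. Fix a small $\vartheta$, let $r\to0$, and take the axis of the strip as the $x$-axis.

Let $K\to\infty$ so slowly that $KN^2\ll r^2$, $H(2K^{3/4}N)=o(N)$ and $\int_{-KN^2}^0|\lambda|=o(N)$. By Lemmas 4.3 and 4.5, at times $-\tau$ with $KN^2\le\tau\le r^2/4$ the flow consists of two sheets over
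$$|x|\le\xi(\tau):=\min\{r/2,\ \tau^{3/4}N^{-1/2}\}.$$
Let $U_\tau^\pm$ be their free evolutions from time $-\tau$. By Lemma 2.3(2),
$$|U_\tau^\pm-U_{\tau/2}^\pm|(0,0)\lesssim Ne^{-c\xi(\tau)^2/\tau}.$$
For $\tau\approx KN^2$ the data are within $o(N)$ of a line through the origin, so $U_\tau^\pm(0,0)=o(N)$. Let $U^\pm$ correspond to $\tau=\vartheta^{1/4}r^2$. Summing over dyadic $\tau$ gives $|U^\pm(0,0)|\lesssim\vartheta^{7/4}N$.

Compare $U^\pm$ with the solutions $\pm\Lambda(t)$ in Lemma 2.3(3). For $|x|\le\vartheta r$ and $-\vartheta^2r^2\le t\le0$ we get $|U^\pm_{xx}|\lesssim\vartheta^{-1/4}r^{-2}N$ and $|U_x^\pm|\le C_\vartheta N/r$. Hence, with constants $b^\pm$,
$$U^\pm=\pm\Lambda(t)+b^\pm x+O(\vartheta^{7/4}N).$$
By Lemmas 4.1 and 2.3(2), $\mathcal M$ lies between $U^-$ and $U^+$ there, up to the same error. At time $-\vartheta^2r^2$ the sheets equal $U^\pm$ up to this error. So $u^+\ge u^-$ gives
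$$2\Lambda(-\vartheta^2r^2)\ge|b^+-b^-|\vartheta r-C\vartheta^{7/4}N(r).$$
Applying this also with smaller $r$, we obtain
$$\Lambda\ge-C\vartheta^{7/4}N(r)\ \text{ on }[-\vartheta^2r^2,0],\qquad H(\vartheta r)\lesssim A(-\vartheta^2r^2)+\vartheta^{7/4}N(r).$$

Now use (H). If $\ell$ is bounded below, then $\Lambda(t)\le C|t|$. Otherwise there is a double point with the opposite thin phase, where $\Lambda$ has the opposite sign; we then add its function $N$ to ours. In both cases $N(\vartheta r)\le C\vartheta^{7/4}N(r)$ for small $r$, with $C$ independent of $\vartheta$. Hence $N(r)\lesssim r^{3/2}$, and the axes converge at the rate $r^{1/2}$. ∎

By Lemma 4.5 with $L\approx|t|^{5/12}$ and $w\approx|t|^{5/8}$, the flow now consists of two sheets of slope $o(1)$ over $|x|\le|t|^{5/12}$ as $t\uparrow0$. Put
$$\tau_j=2^{-j},\qquad r_j=\tau_j^{5/12},\qquad R_j=\{|x|\le r_j/8,\ |t|\le2\tau_j\}.$$
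On $|x|\le r_j$, let $U_j^\pm$ be $u^\pm$ for $t\le-\tau_j$ and their free evolution afterwards. We write $O(\tau_j^\infty)$ for errors smaller than every power of $\tau_j$. By Lemma 2.3(2),
$$|U_j^\pm-U_{j+1}^\pm|\lesssim\exp(-c\tau_j^{-1/6})\qquad(|x|\le r_{j+1}/2,\ t\le2\tau_j). \tag{5.1}$$
By Lemma 2.3(3) and summation, each $x$-derivative of $U_j^\pm$ is bounded on $R_j$ uniformly in $j$. By Lemma 4.1,
$$U_j^--O(\tau_j^\infty)\le y\le U_j^++O(\tau_j^\infty)\quad\text{on the part of }\bar F\text{ over }R_j. \tag{5.2}$$

Let $G_j=(U_j^+-U_j^-)(\cdot,0)$. Its $n$-th Taylor coefficient at $0$ converges to a number $a_n$, with error $O(\tau_j^\infty)$, and $a_0=a_1=0$. Integrating (2.8) in time, and the forcing term by parts, we find
$$U_j^+-U_j^-=G_j(x)+2\Lambda(t)+O(|t|)+o(A(t))\quad\text{on }R_j. \tag{5.3}$$
At $x=0$ and $-2\tau_j\le t\le-\tau_j$ the left side is nonnegative. So $\Lambda(t)\ge-C|t|-o(A(t))$ for $t<0$. Using (H) as before, we conclude that
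$$A(t)\lesssim|t|\qquad(t<0). \tag{5.4}$$

The *order* of the double point is the least $n$ with $a_n\ne0$. The following quasi-analyticity statement is the central step.

**Lemma 5.2.** *If the order is infinite, then in a fixed neighborhood of the origin the flow consists of two sheets for all small $t<0$. They converge to the same smooth arc as $t\uparrow0$.*

*Proof.* By Lemma 2.3(3), $G_j$ is holomorphic and bounded by $1$ in a disc of radius $cr_j$. By the two-constants theorem, the bound (5.1) holds for $G_j-G_{j+1}$ in a complex disc of radius $c_1r_j$, with a smaller $c$. Since $a_n=0$, the $n$-th coefficient of $G_j$ is at most
$$C\sum_{i\ge j}\exp(-c\tau_i^{-1/6})(c_1r_i)^{-n}.$$
Use this for $n\le c_2\tau_j^{-1/6}$, with $c_2$ small, and use Cauchy's estimate for larger $n$. We get
$$|G_j|\lesssim\exp(-c\tau_j^{-1/6})\quad\text{for }|x|\le c_1r_j/2. \tag{5.5}$$

Fix a large $j_0$ and put
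$$\rho_{j_0}=r_{j_0+1},\qquad \delta_j=\rho_{j_0}j^{-2},\qquad \rho_{j+1}=\rho_j-4\delta_j.$$
Then $\rho_j\ge\rho_{j_0}/2$ and $\tau_j/\delta_j^2\le\tau_j^{1/7}$. We show by induction that the flow consists of two sheets of slope at most $\varepsilon_*/2$ over $|x|\le\rho_j$ up to time $-\tau_{j+1}$. This holds for $j=j_0$.

Assume it for $j$. Define $\tilde U^\pm$ like $U_j^\pm$, but from the interval $|x|\le\rho_j$, and put $g=\tilde U^+-\tilde U^-$. By Lemma 2.3(2), $g(\cdot,0)$ satisfies (5.5) on a real interval of length $cr_j$. By Lemma 2.3(3), $g(\cdot,t)$ is holomorphic and bounded by $1$ in the discs of radius $c(\rho_j-|x|)$ about real points $x$.

The two-constants theorem carries the smallness to the disc of radius $c\rho_j/2$, losing a factor $Cj$ in the exponent. A chain of $O(\log j)$ discs carries it to distance $\delta_j$ from the end points. Therefore
$$|g(\cdot,0)|\le\exp(-\tau_j^{-1/6}j^{-C})\le\tau_j$$
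in a complex $c\delta_j$-neighborhood of $\{|x|\le\rho_j-\delta_j\}$.

Now integrate the equation of $g$ backwards over $[-\tau_j,0]$. The forcing contributes $O(\tau_j)$, by (5.4) and Lemma 2.3(4). By Cauchy's estimate, the supremum of $|g|$ on a slightly smaller neighborhood is at most $C\tau_j$ plus $C\tau_j\delta_j^{-2}$ times its supremum on the larger one. After seven repetitions, $|g|\lesssim\tau_j$.

By Lemma 4.1, for $-\tau_j\le t\le0$ the set $\mathcal M$ lies within $C\tau_j$ of the graph of $\tilde U^+$ over $|x|\le\rho_j-2\delta_j$. Lemma 4.5 applies, because $wL/T\lesssim\rho_{j_0}$ is small. The multiplicity is $2$ at the origin. So the two sheets persist over $|x|\le\rho_j-3\delta_j$ up to time $-\tau_{j+2}$.

By Lemma 2.3(2),(3), they are within $\tau_j$ of $\tilde U^\pm$ in $C^1$ over $|x|\le\rho_{j+1}$. Thus the slope bound increases by at most $\tau_j$, which is summable. This completes the induction. The gap is $O(|t|)$, and the sheets are uniformly smooth by Lemma 2.3(3). ∎

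If the order $n\ge2$ is finite, (5.3) becomes
$$U_j^+-U_j^-=(a_n+o(1))x^n+O(|t|+A(t))+O(\tau_j^\infty)\quad\text{on }R_j. \tag{5.6}$$
We use (5.2) and (5.6) with $r_j$ comparable to the largest $|x|$ under consideration. The times involved will satisfy $|t|\lesssim r_j^{5/2}\ll\tau_j$.

Put $L(t)=|t|^{1/(n+3/4)}$. As long as $A(t)\lesssim|t|$, the flow over $|x|\lesssim L(t)$ lies in a tube of width $w\approx L(t)^n$, and
$$w\ll|t|^{1/2}\ll L(t),\qquad wL(t)\ll|t|. \tag{5.7}$$

**Lemma 5.3.** *Near a double point of finite order, every other multiple point with $t\le0$ has $t<0$ and is regular.*

*Proof.* By (5.4), (5.7) and Lemma 4.5, the flow consists of two sheets over $|x|\le L(t)$ for small $t<0$. It remains to exclude multiple points $(x_k,y_k,t_k)\to0$ with $x_k\ne0$ and $-|x_k|^{n+1/2}\le t_k\le0$.

Put $r^2=|x_k|^{n+1/2}$. Up to time $t_k-r^2$ the two sheets extend over an interval much longer than $|x_k|$. So near $x_k$ they agree with $U_j^\pm$ up to $O(\tau_j^\infty)$. By (5.6), their distance at that time is at least $c|x_k|^n$. By Lemma 4.4 and (5.4) it is $O(|x_k|^{(n+1/2)(1-\eta)})$. This is a contradiction for small $\eta$. ∎

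**Proposition 5.1.** *Assume* (H). *Then $S\cap(-\delta,0)=\emptyset$ for some $\delta>0$. Apart from simple points, $\mathcal M_0$ consists of finitely many round points, finitely many isolated smooth closed curves of multiple points, and finitely many double points of finite order.*

*In a small square about such a double point, $\Gamma_t$ consists of two graphs for small $t<0$. On each side of the point one of the following holds.*

1. *The graphs join at a tip which tends to the origin, and this side of $\mathcal M_0$ is empty.*
2. *They cross the whole side. At $t=0$ they are disjoint for $x\ne0$, their slopes tend to zero at the origin, and they equal $U_j^\pm+O(\tau_j^\infty)$ on $R_j$.*

*Proof.* Suppose first that $\lambda=0$ a.e. on some interval $(-\delta,0)$. At a regular time in it, the curves are embedded and are disjoint or equal, by the strong maximum principle. Their curve shortening flows stay disjoint and smooth until they shrink to round points [GH, Gr]. They contain $\mathcal M$, by Lemma 4.1. Their multiplicities are nonincreasing near time $0$ by (2.6), and hence eventually constant. Lemma 4.3 gives the assertion, with no double points of finite order.

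Otherwise all multiple points at time $0$ are double, by (4.3). They form a compact set. By Lemmas 5.2 and 5.3, those of finite order are isolated in it, and the others form closed curves which are open in $\mathcal M_0$.

These lemmas and Proposition 4.1 also show that only round singular points occur shortly before time $0$. Each removes a curve from the finite family $\Gamma_t$. So $S\cap(-\delta,0)=\emptyset$ for some $\delta$. On this interval $\lambda$ is bounded and $\int|\kappa|\,ds$ is nonincreasing.

Now fix a point of finite order. The function $\nu_y$ solves $(\partial_t-\partial_s^2)\nu_y=\kappa^2\nu_y$. By [A1] its number of zeros is finite, nonincreasing, and drops at each multiple zero. So for small $t<0$ the vertical tangents follow finitely many paths of nondegenerate extrema of $x$. Along minima $x'\ge-C$, and along maxima $x'\le C$. Their abscissae therefore converge.

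Choose the square so that all such paths in it have limit abscissa $0$. A local minimum of $|x|$ on such a path would satisfy $|x|\le C|t|$, where the flow consists of two sheets. So all vertical tangents in the square are local maxima of $|x|$. Every arc then leads monotonically to one of the two points with $x=0$. This gives the dichotomy.

In the second case, the slopes at $t=0$ tend to zero by the finiteness of the total curvature and Lemma 5.1. The last claim follows from the barriers of Lemma 2.3(2), which apply to graphs of any slope. ∎

### 5.2 After a singular time

**Proposition 5.2.** *Assume* (H). *Then $S\cap(0,\delta)=\emptyset$ for some $\delta>0$. For small $t>0$, no curve of $\Gamma_t$ is contained in one of the squares of Proposition 5.1.*

*Proof.* Simple points are regular, and nothing remains near a round point. We must treat the closed multiple curves and the points of finite order. Note that $\omega((0,\delta))\to0$ as $\delta\to0$, even if $\omega$ has an atom at $0$.

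*Step 1. Near a point of order $n$, multiple points with small $t>0$ satisfy*
$$|x|<\rho(t):=(t+A(t))^{1/(n+1/2)}.$$
Suppose that $X_k=(x_k,y_k,t_k)\to0$ violate this. Then $|x_k|\gg\sqrt{t_k}$. By Lemma 4.1, $X_k$ is within $O(\sqrt{t_k})$ of $\mathcal M_0$, so its side is of the second kind.

Simple points are regular and length ratios are bounded. So near the origin $\mu_{0+}$ is the length measure of the arcs in Proposition 5.1. By (4.1), $\Theta_{X_k}=2+o(1)$ on $(0,t_k)$. Hence all blow-ups about $X_k$ are double lines on this time interval.

Fix a large $R$. We claim that there are two sheets over $|x-x_k|\le R\sqrt{t_k}$ for all $0<s\le2t_k/3$. For such $x$ and $s$, rescale by $\sqrt s$ about a point of $\mathcal M_0$ with abscissa $x$. The initial measure converges to horizontal lines of total multiplicity at most $2$, and Lemma 4.1 confines the limit flow to them. A line of multiplicity one separates the phases, and so persists. By (2.7), a double line keeps multiplicity $2$ up to some time and has multiplicity $0$ afterwards.

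By Lemma 4.3 there are thus two alternatives. Either there are two sheets near $(x,s)$, or $\mathcal M_{s'}$ has no point in the square over $|x'-x|\le\sqrt{s'}$ for $2s\le s'\le4s$. The second alternative at $s$ forces the second at $2s,4s,\dots$. This contradicts the double line about $X_k$, and proves the claim.

At time $0$ these sheets equal $U_j^\pm+O(\tau_j^\infty)$. On the lateral boundary they differ from $U_j^\pm$ by $O(|x_k|^n)$, by (5.2) and (5.6). For large $R$, Lemma 2.3(2) shows that at time $2t_k/3$ their gap is at least $c|x_k|^n$ on the middle half of the interval. Lemma 4.4 now gives
$$|x_k|^n\lesssim A(t_k)^{1-\eta}\le|x_k|^{(n+1/2)(1-\eta)},$$
a contradiction.

*Step 2. $A(\tau)\lesssim\tau$ for small $\tau>0$.* We use conservation of area. Write $\Lambda_E(t)=\int_0^t\lambda$. Let $\varphi$ vanish near the closed multiple curves and in the disc of radius $2\rho(\tau)$ about each point of finite order. Let it equal $1$ on the rest of $\mathcal M$ outside the discs of radius $3\rho(\tau)$. Here each point has its own $n$ and $\rho$.

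By Step 1, $\operatorname{spt}\varphi\times[0,\tau]$ contains only simple and round points of $\mathcal M$. Along sheets, $\partial_t(|\kappa|\,ds)\le|\kappa|_{ss}\,ds$. So $\int\varphi|\kappa|\,ds$ increases by at most a sum of terms
$$C\int_0^\tau\!\!\int_{B_{3\rho}}\bigl(\rho^{-2}|\kappa|+\rho^{-1}(\kappa^2+\lambda^2)\bigr).$$
These are bounded by (4.2), since $\tau\ll\rho^2$. Also by (4.2), $\mu_t(\varphi)$ has total variation $o(1)$ on $(0,\tau]$. Let $L_0$ be the length of the set of simple points at time $0$. For $t\le\tau$, integration by parts gives
$$\int_{E(t)}\varphi-\int_{E(0)}\varphi=\int_0^t\!\!\int\varphi(\lambda-\kappa)=L_0\Lambda_E(t)+O(\tau)+o(A(\tau)).$$

In the discs the thin phase has area $O(\rho^{n+1})=o(\tau+A(\tau))$, by (5.2) and (5.6).

Near a closed multiple curve, use as barriers the parallel curves at distances $\pm\Lambda_E(t)\pm Ct$. If the curve separates the phases, the area of $E$ near it changes by its length times $\Lambda_E(t)$, up to $O(\tau)+o(A(\tau))$. If it does not, the phase $F$ absent at time $0$ acquires an area between $0$ and $C((\int_0^t\ell_F)^++\tau)$. Up to $O(\tau)$, this changes $|E|$ with the sign of $\Lambda_E(t)$.

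The parts separating the phases have positive total length, since $|E|=a$. Choose $t$ with $|\Lambda_E(t)|=A(\tau)$ and add all contributions. We get $A(\tau)\le C\tau+o(A(\tau))$.

*Step 3. Multiple points with small $t>0$ are regular.* Near a closed multiple curve, the barriers of Step 2 now confine $\mathcal M_t$ to a tube of width $Ct$. By (4.2), $\int_{t/4}^{8t}\int\kappa^2\to0$, so Lemma 4.5 applies along the whole curve. The multiplicity is bounded and monotone in time. Hence it is constant for small $t>0$, and the flow is regular there.

Near a point of finite order, (5.7) now holds for $t>0$. The multiplicity in Lemma 4.5 is $0$ or $2$. So either there are two sheets over $|x|\le L(t)$ near time $t$, or $\mathcal M_{t'}$ is empty over $|x|\le L(t')$ for $2t\le t'\le4t$. As in Step 1, the second alternative propagates to all later small times. Thus one alternative holds for all small $t>0$. By Steps 1 and 2, all multiple points satisfy $|x|\lesssim t^{1/(n+1/2)}\ll L(t)$. Hence they are regular.

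*Step 4.* Only round singular points remain. Each is the end of a closed curve which evolves smoothly at all earlier positive times. By comparison with discs, its diameter stays bounded below as $t\downarrow0$.

Mark one point on each of the finitely many arcs and closed curves of $\mathcal M_0$, outside the squares. For small $t$, the curve must contain one of the finitely many sheets passing near the marked points. So there are only finitely many such curves, and round points do not accumulate at time $0$. The same argument gives the last assertion. ∎

### 5.3 The main theorem

**Theorem 5.1.** *Let $E_0\subset\mathbb R^2$ be a bounded set of finite perimeter and positive area, and let $E(t)$ be any flat flow starting from $E_0$. There is a set $S\subset(0,\infty)$, finite in $[\delta,\infty)$ for every $\delta>0$, such that $E(t)$ is a classical solution of* (1.1) *on each component of $(0,\infty)\setminus S$. If $E_0$ is of class $C^2$, then $S$ is finite.*

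*Proof.* Let $t_1\notin S$, and suppose that $t_0$ is the first accumulation point of $S$ after $t_1$. Every $s\in S\cap(t_1,t_0)$ is isolated. So $\lambda$ is bounded just before $s$, and Propositions 5.1 and 5.2 apply at $s$.

We verify (H) at $t_0$. By (4.3) we may assume that all multiple points at $t_0$ are double and have the same thin phase $F$. By Section 4.2, all singular multiple points at times $s<t_0$ close to $t_0$ are then double with thin phase $F$.

For regular $t$, let $q(t)$ be the number of bounded components of the other phase in the discrete flow, for small $h$. Equivalently, $q(t)$ counts the curves of $\Gamma_t$ which have rotation number $-1$ when oriented as the boundary of $F$. Thus
$$\ell_F(t)\ge-\frac{2\pi q(t)}{\mu_t(\mathbb R^2)},\qquad \mu_t(\mathbb R^2)\ge\sqrt{4\pi a}.$$
The number $q$ does not increase at such a time $s$:

- A round point removes curves.
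- A closed double curve persists or disappears, since the density ratios near it are close to at most $2$.
- At a point of finite order with two empty sides, a curve disappears.
- With one empty side, the square contains one arc before and after $s$.
- With no empty side, the two arcs either keep their end points or are reconnected so that the other phase is joined across $F$.

Hence $\ell_F$ is bounded below before $t_0$, and (H) holds. By Propositions 5.1 and 5.2, $t_0$ is not an accumulation point. Regular times $t_1$ exist arbitrarily close to $0$, so $S$ is locally finite in $(0,\infty)$.

Next, $D(\mathbb R^2\times[T,\infty))\to0$ as $T\to\infty$, and $\omega(t+I_r)\le Cr^2+o(1)$ as $t\to\infty$. Length ratios are uniformly bounded. So Proposition 3.1 applies at a fixed small scale for all large times, and $S$ is bounded.

Finally, if $E_0$ is of class $C^2$, Lemma 3.2 and comparison with discs show that all points with small $t>0$ are regular. ∎

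**Remark 5.1.** The curves of $\Gamma_t$ are analytic by Lemma 2.3(3). Two branches therefore either meet at isolated points or coincide. Coinciding branches of opposite orientation force $\lambda=0$, and such pairs of curves can be deleted without affecting $E(t)$ or (1.1). So for $t\notin S$ the boundary of $E(t)$ is smooth apart from finitely many tangential contacts. We claim neither uniqueness of flat flows nor a bound for the number of singular times.

## 6 Application to the large-time behavior

Gage [Ga] proved that convex curves converge to circles under (1.1), and Dittberner [D] extended this to curves whose local total curvature is at least $-\pi$. Nagasawa–Nakamura [NN] removed all conditions on the shape of a curve of rotation number one, assuming that the classical solution is global; see also Miura [Mi]. For flat flows, Julin–Morini–Ponsiglione–Spadaro [JMPS] proved exponential convergence to equal discs in the Hausdorff sense. The convergence was shown to be smooth in [AJJ] when the discs are apart, but tangent limiting discs do occur [FJM]. Theorem 5.1 supplies a global classical solution after the last singular time, so the method of [NN] applies in all cases.

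**Theorem 6.1.** *For every flat flow there are $T\ge0$ and $d\in\mathbb N$ such that $\Gamma_t$ consists of $d$ smooth curves for $t>T$. They converge exponentially in every $C^k$ to circles of radius $\sqrt{a/\pi d}$ which bound disjoint open discs.*

*Proof.* For large $t$, Proposition 3.1 at a fixed scale and Lemma 2.3 bound $\kappa$ and all its derivatives. Let $L_i$ and $A_i$ be the lengths and signed areas of the $d$ curves, and put $L=\sum L_i$. Since $L'=-\int V^2$, we have $V\to0$ uniformly. All curves therefore have the same rotation number, which is $1$ because $\sum A_i=a>0$. They become circles of equal length, so $L^2$ decreases to $4\pi da$.

By [NN, Theorem 2.1], a closed curve of rotation number one satisfies
$$L_i^2-4\pi A_i\le\frac{L_i^3}{8\pi^2}\int\Bigl(\kappa-\frac{2\pi}{L_i}\Bigr)^2ds.$$
Consequently
$$0\le L^2-4\pi da\le d\sum_i(L_i^2-4\pi A_i)\le\frac{dL^3}{8\pi^2}\int V^2=-\frac{dL^2}{16\pi^2}(L^2)'.$$
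Thus $L^2-4\pi da$ and $\int_t^\infty\!\int V^2$ decay exponentially. By interpolation, so does $V$ in every $C^k$, and the curves converge. The limiting discs are disjoint because the total winding number is at most $1$. ∎

## References

[AL] U. Abresch, J. Langer, The normalized curve shortening flow and homothetic solutions, *J. Differential Geom.* 23 (1986).

[ATW] F. Almgren, J. E. Taylor, L. Wang, Curvature-driven flows: a variational approach, *SIAM J. Control Optim.* 31 (1993).

[A1] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[A2] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh A* 115 (1990).

[AJJ] V. Arya, S. Jeon, V. Julin, Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions, arXiv:2603.24091.

[BK] R. Bamler, B. Kleiner, On the multiplicity one conjecture for mean curvature flows of surfaces, arXiv:2312.02106.

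[B] K. Brakke, *The Motion of a Surface by its Mean Curvature*, Princeton University Press, 1978.

[D] F. Dittberner, Curve flows with a global forcing term, *J. Geom. Anal.* 31 (2021).

[EPS] J. Escher, J. Prüss, G. Simonett, A new approach to the regularity of solutions for parabolic equations, in *Evolution Equations*, Dekker, 2003.

[FJM] N. Fusco, V. Julin, M. Morini, Stationary sets and asymptotic behavior of the mean curvature flow with forcing in the plane, *J. Geom. Anal.* 32 (2022).

[Ga] M. Gage, On an area-preserving evolution equation for plane curves, *Contemp. Math.* 51 (1986).

[GH] M. Gage, R. Hamilton, The heat equation shrinking convex plane curves, *J. Differential Geom.* 23 (1986).

[Gr] M. Grayson, The heat equation shrinks embedded plane curves to round points, *J. Differential Geom.* 26 (1987).

[H] G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, *J. Differential Geom.* 31 (1990).

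[JMPS] V. Julin, M. Morini, M. Ponsiglione, E. Spadaro, The asymptotics of the area-preserving mean curvature and the Mullins–Sekerka flow in two dimensions, *Math. Ann.* 387 (2023).

[JN] V. Julin, J. Niinikoski, Consistency of the flat flow solution to the volume preserving mean curvature flow, *Arch. Ration. Mech. Anal.* 248 (2024).

[KT] K. Kasai, Y. Tonegawa, A general regularity theory for weak mean curvature flow, *Calc. Var.* 50 (2014).

[LS] S. Luckhaus, T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, *Calc. Var.* 3 (1995).

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MS] U. Mayer, G. Simonett, Self-intersections for the surface diffusion and the volume-preserving mean curvature flow, *Differential Integral Equations* 13 (2000).

[Mi] T. Miura, Asymptotic circularity of immortal area-preserving curvature flows, arXiv:2410.06183.

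[MSS] L. Mugnai, C. Seis, E. Spadaro, Global solutions to the volume-preserving mean-curvature flow, *Calc. Var.* 55 (2016).

[NN] T. Nagasawa, K. Nakamura, Interpolation inequalities between the deviation of curvature and the isoperimetric ratio with applications to geometric flows, *Adv. Differential Equations* 24 (2019).

[W] B. White, A local regularity theorem for mean curvature flow, *Ann. of Math.* 161 (2005).
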